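\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thesubsection}{(\arabic{section}.\arabic{subsection})}
\newcommand{\cS}{\mathcal S}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\operatorname{D}}
\newcommand{\uwb}{\operatorname{\mathbf{uwb}}}
\newcommand{\pr}{\operatorname{\mathbf{pr}}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ul}{\underline}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Invariant Subspaces of Nilpotent Operators.}
\medskip
\centerline{\bf The Convex Body $\BB(n)$.}
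\bigskip

{\narrower\noindent
Abstract. Let $\cS(n)$ be the category of pairs $(U,V)$, where $V$ is a finite-dimensional vector space with an operator $T$ satisfying $T^n=0$, and $U$ is an invariant subspace. Ringel and Schmidmeier attach to such a pair a point of a triangle $\TT(n)$. They show that every rational point with boundary distance at least $2$ carries families of indecomposable objects of arbitrarily large dimension, and they ask for the set of all such points.

We prove that, for every $n\ge7$, this set agrees up to boundary points with the set of rational points of a convex body $\BB(n)$. Only finitely many indecomposable objects lie outside a given neighbourhood of $\BB(n)$, and an indecomposable object with $b$ Jordan blocks has distance $O(1/b)$ from $\BB(n)$. The constant $2$ can be replaced by $1.73$, but not by any number below $3/2$. In particular, $\BB(n)$ is larger than the polygon proposed by Ringel and Schmidmeier. We also find all indecomposable objects whose Jordan blocks have average size at most $3$.
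\par}

\tableofcontents

\section{Introduction.}

\subsection{Basic concepts.}

Let $k$ be any field. We use the notation of Ringel and Schmidmeier \cite{RS}. The objects of $\cS(n)$ are the pairs $X=(U,V)$, where $V$ is a finite-dimensional module over $\Lambda=k[T]/\langle T^n\rangle$ and $U$ is a submodule. Put $\cS=\bigcup_n\cS(n)$. The indecomposable module of length $m$ is written $[m]$, and the objects $([t],[m])$ are the \emph{pickets}. The \emph{height} of $X$ is the size of the largest Jordan block of $V$, and the \emph{width} $bX$ is the number of Jordan blocks. With $uX=\dim U$, $vX=\dim V$ and $wX=\dim V/U$, let
\[
\uwb X=(uX,wX,bX),\qquad \pr X=(uX/bX,\;wX/bX),\qquad qX=vX/bX .
\]
The number $qX$ is the \emph{mean} of $X$. The pr-vector $\pr X$ belongs to the triangle
\[
\TT(n)=\{(p,r)\in\mathbb R^2\mid p\ge0,\ r\ge0,\ p+r\le n\},
\]
and a subset of $\TT(n)$ \emph{supports} $X$ if it contains $\pr X$. The \emph{boundary distance} of $(p,r)$ is $\min\{p,r,n-p-r\}$.

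A vector $(p,r)$ is a \emph{BTh-vector} if there is an integer $a\ge1$ with the following property: for each $t\ge1$, there is a family of pairwise non-isomorphic indecomposable objects of $\cS(n)$, indexed by $\mathbb P^1(k)$, with uwb-vector $ta(p,r,1)$.

Our starting point is \cite[Theorem 1.4]{RS}: \emph{rational vectors with boundary distance at least $2$ are BTh-vectors.} For $n=6$ this concerns only the vector $(2,2)$, and the statement is optimal, since every indecomposable $X$ in $\cS(6)$ satisfies $|uX-2bX|\le4$ and $|wX-2bX|\le4$ \cite[Theorem 1.7]{RS}. For $n\ge7$, the category $\cS(n)$ is wild. Further BTh-vectors are constructed in \cite{RS}, but no counterpart of these inequalities is given.

\subsection{The convex body $\BB(n)$.}

The main result extends this pair of theorems from $n=6$ to all larger $n$. The role of the point $(2,2)$ is taken by a convex set.

\begin{theorem}\label{A}
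Let $n\ge7$. There are a compact convex set $\BB(n)\subseteq\TT(n)$, invariant under the six symmetries of the triangle, and a constant $C$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $X$ is indecomposable in $\cS(n)$, then the distance from $\pr X$ to $\BB(n)$ is at most $C/bX$. If $X$ is not gradable, then $\pr X\in\BB(n)$.
\item[\rm(b)] Every neighbourhood of $\BB(n)$ supports all but finitely many isomorphism classes of indecomposable objects of $\cS(n)$.
\item[\rm(c)] Every rational vector in the interior of $\BB(n)$ is a BTh-vector.
\end{itemize}
\end{theorem}

Thus a rational vector which is not on the boundary of $\BB(n)$ either is a BTh-vector or supports only finitely many indecomposables. By the next theorem, $\BB(n)$ has interior points. It is therefore the closure of the set of BTh-vectors.

\subsection{The optimal boundary distance.}

Put $d_n=\frac12\min\{p+r\mid(p,r)\in\BB(n)\}$.

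\begin{theorem}\label{B}
Let $n\ge7$. Every rational vector in $\TT(n)$ with boundary distance greater than $d_n$ is a BTh-vector. For $0\le d<d_n$, the vector $(d,d)$ supports only finitely many indecomposable objects of $\cS(n)$. We have
\[
\frac32\ \le\ d_n\ \le\ \frac94-\frac{\sqrt{39}}{12}=1.7295\ldots
\]
\end{theorem}

\subsection{Objects with small mean.}

For $u,w\ge2$, let $E_u^w$ be the object with $V=\Lambda x_1\oplus\Lambda x_2\cong[u+w-1]\oplus[1]$ and $U=\Lambda(T^{w-1}x_1+x_2)$. The following eight objects will be called \emph{small}: the five pickets of height at most $2$, and $E_2^2$, $E_2^3$, $E_3^2$.

\begin{theorem}\label{C}
If $X=(U,V)$ is indecomposable in $\cS$ and not small, then
\[
\dim V/T^6V\ \ge\ 3\cdot bX .
\]
\end{theorem}

So the small objects are the only indecomposables with $qX<3$, and an indecomposable with $qX=3$ belongs to $\cS(6)$. The latter are the fifteen objects in \cite[Section 15.3]{RS}. The range $qX\le2$ was treated in \cite[Theorem 1.2]{RS}.

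\subsection{The questions of Ringel and Schmidmeier.}

The numbers below refer to Section 16 of \cite{RS}.
\begin{itemize}
\item 16.5(2) asks whether the BTh-vectors form a convex subset of $\TT(n)\cap\mathbb Q^2$. They do, except possibly for points on the boundary of $\BB(n)$.
\item 16.2(5) and 16.3 ask for BTh-vectors with $p+r<4$, and for BTh-vectors in the triangle with corners $(1,1)$, $(2,1)$, $(1,4)$. The vector $(1.74,\,1.74)$ is an example for both, for every $n\ge7$.
\item 16.5(3) proposes that the BTh-vectors are the rational points of the convex hull of those found in \cite{RS}. The rational points in the interior of that polygon are indeed BTh-vectors, by Theorem \ref{A}. But the polygon satisfies $p+r\ge4$, so the proposal fails for every $n\ge7$.
\item 16.2(1) and 16.2(2), on objects with mean at most $3$, have positive answers by Theorem \ref{C}.
\item 16.2(4) asks whether the height is bounded on the indecomposables with $q\le4-\epsilon$. For $\epsilon\le\frac12$ it is not, see Corollary \ref{height}.
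\end{itemize}
We do not obtain equations for the boundary of $\BB(n)$, nor the exact value of $d_n$.

\subsection{The general context.}

The categories $\cS(n)$ with $n\le6$ were classified in \cite{RS1}. Recently, Schlegel \cite{Sch} has transferred this classification to all commutative uniserial rings of length at most $6$. For $n\ge7$, the graded Auslander--Reiten translation has a drift: its sixth power raises degrees by $n-6$ \cite{RS2}. Graded indecomposables which occupy arbitrarily many degrees appear already in \cite[Section 7]{RS1}. The drift reflects the positive degree of the dualizing sheaf of the weighted projective line of type $(2,3,n)$, see \cite{KLM}; this interpretation motivated our construction, but is not used in the proofs.

Several tools are classical. The pull-up functor comes from covering theory \cite{DS}. The Harada--Sai lemma was used by Smal\o\ \cite{Sm} to pass from infinite families to larger indecomposables. Kac's theorem was applied to configurations of flags in \cite{MWZ}, and the passage between a commutative square and a star quiver occurs in \cite[Appendix A]{RS}. The proof of Theorem \ref{C} combines the first step of a telescope filtration \cite[Section 4]{RS} with the height sequences of Pr\"ufer and Kaplansky \cite{Kap}.

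\subsection{Outline of the paper.}

Section 2 recalls the graded category. In Section 3 we introduce \emph{links}: graded indecomposables whose two ends have a prescribed shape. Links can be concatenated, and every graded indecomposable becomes a link after a bounded modification. Theorem \ref{A} is derived from this in Section 4. Section 5 proves Theorem \ref{C}, and Section 6 proves Theorem \ref{B}.

\section{Preliminaries.}

In Sections 2 to 4 we fix $n\ge7$. The words ``constant'' and ``bounded'' allow dependence on $n$.

\subsection{Graded objects. {\rm\normalsize(A report)}.}

A \emph{graded object} is an object $X=(U,V)$ of $\cS(n)$ with a $\mathbb Z$-grading $V=\bigoplus V_d$ such that $U$ is homogeneous and $TV_d\subseteq V_{d-1}$. Maps between graded objects preserve degrees. The \emph{range} of $X$ is the set of $d$ with $V_d\ne0$. We write $X\langle s\rangle$ for the shift which raises degrees by $s$, and $X_{\le d}$, $X_{\ge d}$ for the truncations. The duality $\D(U,V)=((V/U)^*,V^*)$ reverses degrees.

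A graded indecomposable stays indecomposable when the grading is forgotten, and two of them become isomorphic only if they are shifts of each other \cite[Section 2.3]{RS}. The objects of $\cS(n)$ which admit a grading are \emph{gradable}.

The graded objects form a Frobenius category with Auslander--Reiten sequences \cite{RS1,RS2}. Its indecomposable projectives are the shifts of $(0,[n])$ and $([n],[n])$. The stable category is triangulated, with suspension $\Omega^{-1}$. The translation $\tau$ is an autoequivalence of it, and by \cite{RV} we have
\begin{equation}\label{AR}
\Ext^1(X,\tau Y)\cong\sHom(Y,X)^* .
\end{equation}
An object is \emph{reduced} if it has no non-zero projective summand. The multiplicities of $([n],[n])$ and $(0,[n])$ in $X$ are $\dim T^{n-1}U$ and $\dim\,(T^{n-1}V+U)/U$. Hence reducedness can be tested on intervals of $n$ consecutive degrees.

\subsection{The principal component. {\rm\normalsize(A report)}.}

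The component $\mathcal P(n)$ of the Auslander--Reiten quiver which contains $(0,[1])$ is described in \cite[Sections 9.4, 9.5]{RS} and \cite[Sections 5, 7]{RS1}. Let $B_0$ be $(0,[1])$, placed in degree $0$, and let $B_i=\tau^iB_0$. Then $B_{i+6}=B_i\langle n-6\rangle$, and the first six objects are as follows.
\[
\begin{array}{c|c|c|c}
i&B_i&\text{lowest degree}&\text{highest degree}\\ \hline
0&(0,[1])&0&0\\
1&([1],[1])&-1&-1\\
2&([1],[n])&-2&n-3\\
3&(0,[n-1])&-2&n-4\\
4&([n-1],[n-1])&-3&n-5\\
5&([n-1],[n])&-4&n-5
\end{array}
\]
The non-projective objects in the graded component of $B_0$ are labelled $R_{i,j}$ with $i\le j$, where $R_{i,i}=B_i$. With $R_{i+1,i}=0$, the Auslander--Reiten sequences are
\begin{equation}\label{mesh}
0\to R_{i+1,j+1}\to R_{i,j+1}\oplus R_{i+1,j}\oplus P\to R_{i,j}\to0,
\end{equation}
with $P$ projective. Unless $i=j$ is even, we have $P=0$ and $b$ is additive on \eqref{mesh}. Composing these squares gives, for $i\le j<l$, non-split exact sequences
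\begin{equation}\label{rect}
0\to R_{j+1,l}\to R_{i,l}\oplus P\to R_{i,j}\to0 .
\end{equation}
\emph{If $j$ is odd, then $P=0$ and $\uwb$ is additive on \eqref{rect}}, since the only mesh at the mouth which is involved is the one ending in $B_j$. By \eqref{rect}, the dimension of $R_{i,j}$ in any degree is at most that of $B_i\oplus\dots\oplus B_j$. Also, $\D R_{i,j}=R_{1-j,1-i}\langle1\rangle$.

Let $\tP$ be the class consisting of the indecomposable projectives and all shifts of the $R_{i,j}$. It is closed under $\D$. It is also closed under suspension, because $\Omega^{-1}B_0$ is a shift of $B_3$. By \cite[Theorem 1.5]{RS}, increasing $j-i$ by $6$ adds $(n,n,3)$ to $\uwb R_{i,j}$. In particular, $\tP$ contains only finitely many objects with range in a given finite interval, and only finitely many of a given dimension, up to shift.

\subsection{Maps starting in the principal component.}

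\begin{lemma}\label{homs}
\begin{itemize}
\item[\rm(a)] If $i>j'$, then $\sHom(R_{i,j},R_{i',j'})=0$.
\item[\rm(b)] If $X$ is a graded indecomposable not in $\tP$, then
\[
\dim\sHom(R_{i,j},X)=\sum_{t=i}^j\dim\sHom(B_t,X).
\]
\item[\rm(c)] Let $X$ be a non-projective graded indecomposable. After a shift, $X$ has highest degree less than $n$, and $\sHom(B_0\oplus B_1,X)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Using \eqref{rect} and $\tau$, it suffices to show that $\sHom(B_i,B_0)=0$ for $i\ge1$. A picket with a non-zero map to $B_0$ has highest degree $0$ and satisfies $U\ne V$. For $i\ge1$, either $B_i$ has positive highest degree, or it satisfies $U=V$.

(b) Neither $X$ nor $\Omega X$ is a starting term of \eqref{mesh}. Hence $\sHom(-,X)$ sends the corresponding Auslander--Reiten triangles to short exact sequences. Now use induction on $j-i$.

(c) Let $x\ne0$ be an element of the highest degree $d$ of $V$, and let $y=T^ex$ be non-zero with $Ty=0$. Suppose $e=n-1$. Then $y\in U$, since $X$ is reduced, so $y$ defines a map from a shift of $B_1$ to $X$. This map does not factor through the injective envelope $([n],[n])$, because $T^{n-1}U=0$. Suppose $e<n-1$. Then $y$ defines a map from a shift of $B_0$. It does not factor through $(0,[n])$, because $V$ vanishes in degree $d-e+n-1$. Finally, shift $X$ so that $y$ has degree $-1$ or $0$, respectively.
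\end{proof}

\bigskip\centerline{\large\bf First part: Convexity.}

\section{Links.}

\subsection{Indecomposable extensions.}

\begin{lemma}\label{ext}
Let $Z,X_1,\dots,X_t$ be non-projective graded indecomposables, with $X_1,\dots,X_t$ pairwise non-isomorphic. Put $X=\bigoplus X_s$, and assume that $\sHom(Z,X)=0$. Consider an exact sequence
\[
0\to Z\to E\oplus P\to X\to0
\]
with $E$ reduced and $P$ projective. Assume that the components $\xi_s\in\Ext^1(X_s,Z)$ of its class are non-zero, and that $\xi_sf=0$ for all maps $f\colon X_{s'}\to X_s$ with $s'\ne s$. Assume also that $E\ne0$; this is automatic if $X\not\cong\Omega^{-1}Z$.
\begin{itemize}
\item[\rm(a)] $E$ is indecomposable. For $t=1$ and fixed $Z$, it determines $X$ up to isomorphism.
\item[\rm(b)] $\uwb E-\uwb X$ is bounded in terms of $vZ$.
\item[\rm(c)] The range of each indecomposable summand of $P$ meets the ranges of both $Z$ and $X$. The range of $E$ meets that of $X$.
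\end{itemize}
\end{lemma}

\begin{proof}
(a) We work with the triangle $Z\to E\to X\to\Omega^{-1}Z$. Since $\sHom(Z,X)=0$, any endomorphism $h$ of $E$ extends to an endomorphism $(f,h,g)$ of the triangle. The assumption on the $\xi_s$ gives $(\Omega^{-1}f)\xi_s=\xi_sg_{ss}$, where $g_{ss}$ is the diagonal entry of $g$. Each of $f$ and $g_{ss}$ is invertible or nilpotent. As $\xi_s\neq0$, one of them is nilpotent if and only if the other is. So $f$ and $g$ are both invertible or both nilpotent, and then $h$ is invertible or nilpotent, respectively. Hence $E$ is indecomposable.

Let $t=1$, and suppose that a second such sequence, starting in $Z$ and ending in $X'$, yields the same $E$. The identity of $E$ induces maps $g\colon X\to X'$ and $g'\colon X'\to X$. Since the identity is not nilpotent, $g'g$ is invertible by the previous paragraph. Thus $X\cong X'$.

(b) Write $E\oplus P=(U,V)$, and let $V'\subseteq V$ be the underlying module of $Z$. Since $X$ is reduced, $T^{n-1}U\subseteq V'$ and $T^{n-1}V\subseteq U+V'$. So $P$ has at most $2vZ$ indecomposable summands. The functions $u$ and $w$ are additive on the sequence, and $bX\le b(E\oplus P)\le bX+bZ$.

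(c) On an interval which misses the range of $X$, the middle term agrees with the reduced object $Z$. The same holds with $X$ and $Z$ exchanged. This gives the first assertion. If the range of $E$ missed that of $X$, then $E$ would be a summand of $Z$. Then $E=Z$ and $X\cong P$, which is impossible.
\end{proof}

\subsection{Concatenation.}

Fix $L\ge3$ so large that $B_t$ lives in degrees below $-2n$ for $t\le-L+1$, and in degrees above $2n$ for $t\ge L-1$. Put
\[
R^-=R_{-L,1},\qquad R^+=R_{2,L},\qquad R=R_{-L,L}.
\]
By \eqref{rect}, there is a non-split exact sequence
\begin{equation}\label{std}
0\to R^+\to R\to R^-\to0
\end{equation}
on which $\uwb$ is additive. The table shows that $R^-$ lives in degrees at most $3$, and $R^+$ in degrees at least $-4$.

We say that $X$ has a \emph{standard top} if $X_{\ge-2n}\cong R^-_{\ge-2n}$, and that $Z$ has a \emph{standard bottom} if $Z_{\le2n}\cong R^+_{\le2n}$. Using \eqref{rect} with $j$ odd, we see that $R_{i,1}$ has a standard top for all $i\le-L$, and that $R_{2,l}$ has a standard bottom for all $l\ge L$.

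\begin{proposition}\label{splice}
Let $X$ and $Z$ be non-projective graded indecomposables, such that $X$ has a standard top and $Z$ has a standard bottom. Then there is an exact sequence $0\to Z\to E\to X\to0$ with $E$ indecomposable and
\[
\uwb E=\uwb X+\uwb Z .
\]
For fixed $Z$, the object $E$ determines $X$.
\end{proposition}

\begin{proof}
Let $I=\{-2n,\dots,2n\}$ and $J=\{-4,\dots,3\}$. On $I$, identify $X$ with $R^-$ and $Z$ with $R^+$. Define $E$ to be $X$ below $J$, to be $R$ on $I$, and to be $Z$ above $J$. The maps in \eqref{std} identify these pieces on their overlaps.

Any interval of $n+1$ degrees lies in one of the three pieces. Therefore $T^n=0$ on $E$, and $E$ is reduced. There is an exact sequence $0\to Z\to E\to X\to0$ which agrees with \eqref{std} on $I$. It does not split, since a section would give a section of \eqref{std}. The width is the sum of the dimensions of the kernels of the maps $V_d\to V_{d-1}$, so
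\[
bE-bX-bZ=bR-bR^--bR^+=0 .
\]

A map $Z\to X$ vanishes outside $J$, and thus is the same as a map $R^+\to R^-$. By Lemma \ref{homs}(a), the latter factors through a projective object. We may discard the indecomposable summands of this projective whose range misses $J$. The others live in degrees $-n-3$ to $n+2$, so the factorization is also one of the given map $Z\to X$. Hence $\sHom(Z,X)=0$, and Lemma \ref{ext} applies.
\end{proof}

A \emph{link} of \emph{span} $s\ge4n$ is a non-projective graded indecomposable $Y$ such that $Y$ has a standard bottom and $Y\langle-s\rangle$ has a standard top. For example, $R_{2,6t+1}$ is a link of span $t(n-6)$ for all large $t$.

Let $Y,Y'$ be links of span $s,s'$. Apply Proposition \ref{splice} to $X=Y\langle-s\rangle$ and $Z=Y'$, and shift back by $s$. The result is a link $Y*Y'$ of span $s+s'$, with
\begin{equation}\label{add}
\uwb(Y*Y')=\uwb Y+\uwb Y' .
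\end{equation}

\subsection{Completion to a link.}

\begin{proposition}\label{complete}
There is a constant $C_1$ such that for every graded indecomposable $X$ there is a link $Y$ with $\|\uwb Y-\uwb X\|\le C_1$.
\end{proposition}

\begin{proof}
If $X$ belongs to $\tP$, then $\uwb X$ has bounded distance from a multiple of $(n,n,3)$, and one of the links $R_{2,6t+1}$ will do. So let $X\notin\tP$.

\smallskip
\emph{The top.} Shift $X$ as in Lemma \ref{homs}(c). Let $i$ be maximal with $\sHom(B_i,X)\ne0$. Then $i\ge0$. Moreover $i$ is bounded by a constant $i_0$, since the range of $B_i$ has to contain a degree less than $n$. Fix $t$, depending only on $n$, such that
\[
6t\ge L+i_0+1\quad\text{and}\quad s:=t(n-6)\ge6n .
\]
Let $j=6t+1$ and $Z=R_{i+1,j}$. Lemma \ref{homs}(b) and \eqref{AR} give
\[
\sHom(Z,X)=0,\qquad \Ext^1(X,Z)\cong\sHom(R_{i,j-1},X)^*\ne0 .
\]
Choose a non-split extension, and let $X'$ be the reduced part of its middle term. By Lemma \ref{ext}, $X'$ is indecomposable and $\uwb X'-\uwb X$ is bounded.

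The object $X$ lives in degrees less than $n$, and $Z$ in degrees at least $-4$. Lemma \ref{ext}(c) therefore shows:
\begin{itemize}
\item[(i)] $X'$ agrees with $Z$ in all degrees at least $2n$;
\item[(ii)] $X'$ agrees with $X$ in all degrees which lie at least $2n+3$ below the highest degree of $X$;
\item[(iii)] the lowest degree of $X'$ is less than $n$.
\end{itemize}
Since $Z\langle-s\rangle=R_{i+1-6t,1}$, it follows from (i) that $X'\langle-s\rangle$ has a standard top.

\smallskip
\emph{The bottom.} If $X'\in\tP$, we are done by the first paragraph. Otherwise, apply the same construction to $\D X'$, now with $j=6t-1$, and dualize. This gives an indecomposable $X''$ with $\uwb X''-\uwb X'$ bounded. The dual of $R_{i+1,6t-1}$ is a shift of $R_{2,6t-i}$. So, by the dual of (i), a shift $Y$ of $X''$ has a standard bottom.

By (iii) and the dual of (ii), the second step changes $X'$ only in degrees at most $3n+1$. Since $s-2n\ge4n$, the standard top is preserved. The shift from $X''$ to $Y$ raises degrees, so $Y$ is a link of span at least $s$.
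\end{proof}

\begin{corollary}\label{family}
There is a family of pairwise non-isomorphic links $M_c$, indexed by $c\in\mathbb P^1(k)$, which have the same span and the same uwb-vector.
\end{corollary}

\begin{proof}
By \cite[Section 2.7]{RS}, the Kronecker modules embed fully into the graded objects with range in $\{1,\dots,6\}$, and dimension vector $(m,m)$ is sent to uwb-vector $m(6,6,3)$. Thus each monic irreducible polynomial of degree $m$ gives an indecomposable $X$ with this uwb-vector, and these objects are pairwise non-isomorphic. Apply the construction above to them.

As their ranges are bounded, the two shifts and the two indices $i$ have a bounded number of possible values, independently of $m$. These data determine the span. For fixed data, $X''$ determines $X'$, and $X'$ determines $X$, by Lemma \ref{ext}(a) and its dual. In particular, only a bounded number of our objects have $X\in\tP$ or $X'\in\tP$; we discard them. The difference $\uwb X''-\uwb X$ also has a bounded number of possible values.

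The pigeonhole principle now gives the result. Take $m=1$ if $k$ is infinite, and take $m$ large if $k$ is finite.
\end{proof}

\section{The convex body $\BB(n)$.}

\subsection{Definition, and proof of Theorem \ref{A}(a).}

Let $\BB(n)$ be the closure of the set of pr-vectors of links. It is compact and non-empty, and it is convex by \eqref{add}. The closed convex cone over $\BB(n)\times\{1\}$ contains the uwb-vectors of all links.

Let $X$ be gradable and indecomposable. By Proposition \ref{complete}, there is a link $Y$ with $\uwb X=\uwb Y+(\epsilon_1,\epsilon_2,\epsilon_3)$, where the $\epsilon_i$ are bounded. Then
\[
\pr X-\pr Y=\frac{(\epsilon_1,\epsilon_2)-\epsilon_3\pr Y}{bX},
\]
and this is the required estimate.

Now let $X=(U,V)$ be indecomposable and not gradable. Its pull-up $\widehat X$ is the infinite-dimensional graded pair which has a copy of $(U,V)$ in every degree, with $T$ acting from each copy to the next lower one.

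\emph{We claim that $\widehat X$ has no non-zero finite-dimensional graded summand.} Suppose that $Y$ is an indecomposable one, with maps $f\colon Y\to\widehat X$ and $g\colon\widehat X\to Y$ such that $gf=1$. Summing over all degrees, we obtain ungraded maps $F\colon Y\to X$ and $G\colon X\to Y$. The component of degree $0$ of $GF$ is the identity. The other homogeneous components are nilpotent, and so lie in the radical of the local ring of ungraded endomorphisms of $Y$. Thus $GF$ is invertible and $X\cong Y$ is gradable, a contradiction.

Let $X(N)$ be the restriction of $\widehat X$ to the degrees $1,\dots,N$. A summand of $X(N)$ which vanishes in degrees $1$ and $N$ is a summand of $\widehat X$. Hence $X(N)$ has at most $2vX$ indecomposable summands. By Proposition \ref{complete}, the vector
\[
\uwb X(N)=N\cdot\uwb X+(0,0,vX-bX)
\]
has distance at most $2C_1vX$ from the cone. Dividing by $N$ and letting $N\to\infty$ gives $\pr X\in\BB(n)$. \qed

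\subsection{Symmetry.}

By (a) and \eqref{add}, we have the following description.
\begin{equation}\label{limit}
\BB(n)=\{\lim\pr X_i\mid X_i\text{ indecomposable in }\cS(n),\ bX_i\to\infty\}.
\end{equation}
The operations $\D$ and $\tau^2$ preserve the width of non-projective indecomposables. They act on pr-vectors by $(p,r)\mapsto(r,p)$ and $(p,r)\mapsto(r,n-p-r)$, see \cite[Theorem 1.3]{RS}. Hence $\BB(n)$ is invariant under the six symmetries. It also follows from \eqref{limit} that $\BB(n)$ contains every BTh-vector, and that $\BB(n)\subseteq\BB(n+1)$.

\subsection{Proof of Theorem \ref{A}(b).}

Suppose that infinitely many indecomposables lie outside some neighbourhood of $\BB(n)$. By (a), they are gradable and of bounded dimension. So infinitely many of them have the same uwb-vector $e$ and have graded versions $X_s\notin\tP$. Shift each $X_s$ as in Lemma \ref{homs}(c). After passing to an infinite subset, the largest $i$ with $\sHom(B_i,X_s)\ne0$ is independent of $s$. For $Z=B_{i+1}$, we then have
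\[
\sHom(Z,X_s)=0,\qquad\Ext^1(X_s,Z)\neq0 .
\]

By the Harada--Sai lemma \cite[VI.1]{ARS}, there is $N$ such that any composition of $N$ non-isomorphisms between the $X_s$ is zero. For each $s$, choose a non-zero element of $\Ext^1(X_s,Z)$ of the form
\[
\xi_s=\xi f_1\cdots f_m
\]
with $m$ maximal, where the $f_l$ are non-isomorphisms between objects of our set, and $\xi\in\Ext^1(X_{s'},Z)$ for some $s'$. Then $0\le m<N$, so $m$ takes the same value for infinitely many $s$. For two different such indices $s,s'$, maximality gives $\xi_sf=0$ for all $f\colon X_{s'}\to X_s$.

Apply Lemma \ref{ext} to $t\ge2$ of these objects. We obtain an indecomposable whose uwb-vector differs from $te$ by a vector bounded independently of $t$. By \eqref{limit}, $\pr X_s\in\BB(n)$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{A}(c).}

Let $(p,r)$ be a rational interior point of $\BB(n)$. There are links $Y_1,Y_2,Y_3$ whose pr-vectors span a triangle with $(p,r)$ in its interior. Put $e_i=\uwb Y_i$, and let $e_0$ be the uwb-vector of the links $M_c$ of Corollary \ref{family}. Write
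\[
(p,r,1)=\sum_{i=1}^3\alpha_ie_i,\qquad e_0=\sum_{i=1}^3\beta_ie_i,
\]
with rational coefficients and $\alpha_i>0$. Choose an integer $m\ge1$ such that the $m\beta_i$ are integers. Then choose an integer $a\ge1$ such that the $a\alpha_i$ are integers with $a\alpha_i>|m\beta_i|$.

For $t\ge1$, let $W_t$ be a concatenation of $m-1$ copies of one fixed $M_c$ and of $ta\alpha_i-m\beta_i$ copies of $Y_i$, for $i=1,2,3$. By \eqref{add},
\[
\uwb(M_c*W_t)=ta(p,r,1)\qquad\text{for all }c\in\mathbb P^1(k).
\]
The links $M_c*W_t$ are pairwise non-isomorphic by Proposition \ref{splice}. They have the same lowest degree, so they stay pairwise non-isomorphic when the grading is forgotten. This completes the proof of Theorem \ref{A}. \qed

\bigskip\centerline{\large\bf Second part: Bounds.}

\section{Objects with small mean.}

For $X=(U,V)$ in $\cS$, put
\[
\lambda X=\dim V/T^6V-3\cdot bX .
\]
This function is additive on direct sums. On the small objects it takes the values $-1$ and $-2$, and $\lambda E_3^2=-1$. We need one fact about $\cS(6)$: \emph{its only indecomposables with mean less than $3$ are the eight small objects} \cite[Section 15.3 and Appendix B.6]{RS}.

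\subsection{Two chains.}

\begin{lemma}\label{chains}
Let $Y=(U,V)$ be a direct sum of small objects, and let $\xi\colon U\to[w]$ be a homomorphism. Assume that $\xi$ does not vanish on the subspace of any non-zero direct summand of $Y$. Then $\lambda Y\ge-3$.
\end{lemma}

\begin{proof}
Fix a decomposition of $Y$ into small objects. The two small objects with zero subspace cannot occur. In each of the other six, the subspace has one generator $x$. Let $h(y)$ be the largest $e$ with $y\in T^eV$, and put $h(0)=\infty$. The finite terms of the sequence $h(x),h(Tx),\dots$ are as follows.
\[
\begin{array}{cccccc}
([1],[1])&([1],[2])&([2],[2])&E_2^2&E_2^3&E_3^2\\
(0)&(1)&(0,1)&(0,2)&(0,3)&(0,2,3)
\end{array}
\]
For each summand, let $j$ be maximal with $\xi(T^jx)\ne0$, and underline the entry $h(T^jx)$. Given two summands, with data $x,j$ and $x',j'$, write $\preceq$ if
\[
j\le j'\quad\text{and}\quad h(T^ix)\le h(T^{i+j'-j}x')\ \text{ for all }i\ge0 .
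\]

Suppose that this holds for two different summands of the decomposition, and put $y=T^{j'-j}x'$. Then there is a map $f$ from the first summand to the second with $f(x)=y$. This is clear if the first is a picket. If it is $E_u^{w'}$, write $Ty=T^{w'}z$, and send $x_1$ to $z$ and $x_2$ to $y-T^{w'-1}z$. This is well defined because $T^uy=0$.

Both $\xi(x)$ and $\xi(y)$ generate the submodule of $[w]$ of length $j+1$. After multiplying $f$ by a unit of $\Lambda$, we may assume $\xi(f(x))=\xi(x)$. The graph of $-f$ is then a non-zero summand of $Y$ on whose subspace $\xi$ vanishes. This is excluded, so the summands of $Y$ are pairwise incomparable.

The eleven underlined sequences are covered by two chains:
\[
(\ul0,1)\preceq(\ul0,2)\preceq(\ul0,3)\preceq(\ul0)\preceq(\ul1)\preceq(0,\ul1)\preceq(0,\ul2)\preceq(0,\ul3)\preceq(0,2,\ul3),
\]
\[
(\ul0,2,3)\preceq(0,\ul2,3).
\]
Each chain contributes at most one summand. For the first chain this summand has $\lambda\ge-2$, and for the second it is $E_3^2$. Hence $\lambda Y\ge-3$.
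\end{proof}

\subsection{Proof of Theorem \ref{C}.}

We show by induction on $bX$ that $\lambda X\ge0$ for each indecomposable $X=(U,V)$ which is not small. If $X$ has height at most $6$, this is the fact quoted above. Let $X$ have height $m\ge7$.

Write $V=\Lambda e\oplus V'$ with $\Lambda e\cong[m]$. Let $U'$ be the image of $U$ under the projection to $V'$, and put $Y=(U',V')$. Then $\lambda X=3+\lambda Y$. There is a homomorphism $\xi\colon U'\to\Lambda e/(U\cap\Lambda e)$ with
\[
U=\{x+y\mid x\in\Lambda e,\ y\in U',\ \xi(y)=x+(U\cap\Lambda e)\}.
\]
If $Y=Y_1\oplus Y_2$ and $\xi$ vanishes on the subspace of $Y_1$, then $Y_1$ is a proper direct summand of $X$, and so $Y_1=0$.

Decompose $Y=Y^-\oplus Y^+$, where $Y^-$ is a sum of small objects and $Y^+$ has no small summand. Induction gives $\lambda Y^+\ge0$, and Lemma \ref{chains} gives $\lambda Y^-\ge-3$. Thus $\lambda X\ge0$. \qed

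\section{Three flags.}

\subsection{From flags to invariant subspaces.}

A \emph{configuration} is a vector space $H$ with subspaces
\[
A_7\subseteq A_6\subseteq A_5\subseteq A_4,\qquad C_3\subseteq C_2\subseteq C_1,\qquad L .
\]
It defines a graded object $X=(U,V)$ of $\cS(7)$. Put $V_d=A_d$ for $4\le d\le7$ and $V_d=H/C_d$ for $1\le d\le3$. Let $T$ act by the natural maps. The subspace is given by
\[
U_4=A_4\cap L,\qquad U_3=(L+C_3)/C_3,\qquad U_2=V_2,\qquad U_1=V_1,
\]
and $U_d=0$ for $d\ge5$.

\begin{lemma}\label{flags}
If the configuration is indecomposable and $\dim H\ge2$, then $X$ is indecomposable.
\end{lemma}

\begin{proof}
Suppose $0\ne x\in L\cap C_3$. Extend $x$ to a basis of $H$ which is adapted to the flag of the $A_d$. The line $kx$ lies in $L$ and in all $C_d$, so it splits off the configuration, a contradiction. Hence $L\cap C_3=0$. Dually, $L+A_4=H$.

A graded endomorphism of $X$ gives endomorphisms of $A_4$ and of $U_3\cong L$. They agree on $A_4\cap L$, and so define an endomorphism of $H$. It preserves $L$ and the $A_d$. It is compatible with the maps $H\to V_d$ for $d\le3$, and therefore preserves the $C_d$. In this way, the graded endomorphism ring of $X$ embeds into that of the configuration. Since $X\neq0$, it is indecomposable.
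\end{proof}

Let $h=\dim H$ and $l=\dim L$. Let $a_0,\dots,a_4$ be the dimensions of $H/A_4$, $A_4/A_5$, $A_5/A_6$, $A_6/A_7$, $A_7$. Let $c_0,\dots,c_3$ be the dimensions of $C_3$, $C_2/C_3$, $C_1/C_2$, $H/C_1$. Each Jordan block of $V$ contributes at most $1$ to $\dim V_4$, so
\begin{equation}\label{vb}
vX=\sum_i ia_i+\sum_j jc_j,\qquad bX\ge h-a_0 .
\end{equation}

\subsection{Imaginary roots.}

The configurations are the representations with injective maps of the star quiver $T_{2,4,5}$, with all arrows pointing to the centre. The Tits form is
\[
Q=\tfrac12\Bigl(\sum a_i^2+\sum c_j^2+l^2+(h-l)^2-h^2\Bigr).
\]
The graph $T_{2,4,5}$ is hyperbolic, so every non-zero dimension vector with $Q\le0$ is an imaginary root \cite[Proposition 5.10]{K2}. By Kac's theorem \cite{K1}, such a vector belongs to an indecomposable representation over any algebraically closed field. If $h>0$, the maps of this representation are injective. For example, $Q=0$ for
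\[
h=20,\quad l=10,\quad a=(3,6,5,4,2),\quad c=(7,6,4,3),
\]
and all multiples of this vector give indecomposables with mean at most $59/17<7/2$.

\begin{proposition}\label{upper}
Over any field, $\BB(7)$ contains a vector $(p,r)$ with
\[
p+r\le q_0:=\frac92-\frac{\sqrt{39}}6 .
\]
\end{proposition}

\begin{proof}
Normalize to $h=1$, and take $l=\frac12$. In the real affine space given by $\sum a_i=\sum c_j=1$, the condition $Q\le0$ defines a ball. Its centre is $a_i=\frac15$, $c_j=\frac14$, and the square of its radius is $\frac12-\frac15-\frac14=\frac1{20}$. Consider the affine function
\[
\sum ia_i+\sum jc_j-q(1-a_0).
\]
Its value at the centre is $\frac72-\frac45q$, and its gradient within the affine space has squared length $\frac45q^2-4q+15$. So its minimum on the ball is
\[
\tfrac72-\tfrac45q-\sqrt{\tfrac1{20}\bigl(\tfrac45q^2-4q+15\bigr)} .
\]
This vanishes for $q=q_0$, the smaller root of $6q^2-54q+115$. The minimum is then attained at a point with positive coordinates, namely
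\[
a\approx(0.148,\,0.315,\,0.247,\,0.179,\,0.111),\qquad c\approx(0.352,\,0.284,\,0.216,\,0.148).
\]
Approximate this point by rational points of the ball, clear denominators, and take large multiples. By Kac's theorem, Lemma \ref{flags} and \eqref{vb}, we obtain indecomposables $X_i$ in $\cS(7)$ with $bX_i\to\infty$ and $\limsup qX_i\le q_0$, over the algebraic closure of the prime field $k_0$ of $k$.

Each $X_i$ is defined over a finite Galois extension of $k_0$. Restrict scalars from this extension to $k_0$, and then extend them to $k$. Over an algebraic closure of $k$, the resulting object is a direct sum of Galois conjugates of $X_i$, and these remain indecomposable. Hence each of its indecomposable summands over $k$ has as uwb-vector a positive integer multiple of $\uwb X_i$. Now pass to a convergent subsequence of the pr-vectors, and use \eqref{limit}.
\end{proof}

\subsection{Proof of Theorem \ref{B}.}

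Since $\BB(7)\subseteq\BB(n)$, Proposition \ref{upper} gives $d_n\le q_0/2$. Theorem \ref{C} and \eqref{limit} give $d_n\ge3/2$.

The set $\BB(n)$ is convex and invariant under $(p,r)\mapsto(r,p)$, so it contains $(d_n,d_n)$. By rotation, it contains $(d_n,n-2d_n)$ and $(n-2d_n,d_n)$. The interior of the triangle with these three corners consists of the vectors with boundary distance greater than $d_n$. Its rational points are BTh-vectors by Theorem \ref{A}(c). For $d<d_n$, the vector $(d,d)$ does not belong to $\BB(n)$, and Theorem \ref{A}(b) applies. \qed

\begin{corollary}\label{height}
For every $n\ge7$, there is an indecomposable object of height $n$ with mean less than $7/2$.
\end{corollary}

\begin{proof}
As $2d_n<7/2$, there is a link $Y$ in $\cS(n)$ with $qY<7/2$. For large $t$, the link $R_{2,6t+1}$ has height $n$ \cite[Section 9.10]{RS}. Concatenate it with sufficiently many copies of $Y$.
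\end{proof}

\section{Questions.}

\subsection{The number $d_n$.}
What is the value of $d_n$? The sequence is non-increasing. Does it become constant, and is it independent of $k$?

\subsection{The boundary of $\BB(n)$.}
Which rational points on the boundary of $\BB(n)$ are BTh-vectors? Completion to a link changes the uwb-vector, so our method does not decide this. The computation in Section 6 also suggests that the boundary may contain arcs of conics. Does it?

\renewcommand{\refname}{Essential References (for proofs)}
\renewcommand{\refname}{Additional References (history, related methods)}
\end{document}
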